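\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Magnon softening, spin helix and magnetoroton in a dilute two-dimensional Bose-Bose mixture near a $p$-wave resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the magnon spectrum and the ground state of a symmetric two-dimensional Bose-Bose mixture near an interspecies $p$-wave resonance, to leading order in the inverse logarithm of the gas parameter. In this limit all interactions of atoms and $p$-wave dimers are universal multiples of one small coupling. The phase diagram then depends only on the density per component $n$ and the scattering area $s$. The magnon anticrosses the dimer and softens at zero momentum when $n|s|=(5+2\sqrt2)/34\approx0.230$. This exceeds the previously predicted magnetoroton threshold by a large logarithm. Beyond the instability, minimization over all field configurations gives a spin helix of uniform density, which turns into a polar dimer condensate at $n|s|\approx0.925$. The helix has a magnetoroton, whose position, gap and dispersion we obtain in closed form. Collisional losses are suppressed by the power $8\sqrt2/3$ of the logarithm. We discuss the consequences for dipolar bilayers.
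\end{abstract}

\maketitle

\section{Introduction}

Mixtures of two Bose-Einstein condensates display demixing~\cite{Ho}, superfluid entrainment~\cite{AB,Fil} and self-binding~\cite{Petrov}, and are studied both with cold atoms~\cite{Papp} and with excitons in coupled layers~\cite{Hubert}. Their out-of-phase excitation, the magnon, is sensitive to $p$-wave scattering between the components~\cite{UBA,AU}. This scattering can be made resonant while the gas remains dilute.

Utesov and Andreev~\cite{UA} considered such a resonance in two dimensions (2D), for components $\uparrow$ and $\downarrow$ of equal masses and equal densities $n$. In units $\hbar=m=1$, they replace the kinetic energy of the magnon by
\begin{equation}
\frac{p^2}{2m_\ast}=\frac{p^2}{2}-4n\,\mathrm{Re}f_1(p/2),
\label{old}
\end{equation}
where $f_1$ is the on-shell $p$-wave amplitude. The resonant peak of $f_1$ produces a dip in the dispersion, the magnetoroton, which reaches zero energy at
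\begin{equation}
n_c^{(2)}\simeq\frac{\pi}{2|s|L}.
\label{oldn}
\end{equation}
Here $s<0$ is the scattering area, $L\simeq\frac12\ln(1/nR^2)$, and $R$ is the range of the interaction. The state beyond the instability was left open, and a $p$-wave crystal was proposed as a candidate. Equation~\eqref{old} has no small parameter near this threshold, because the amplitude is taken at the free-particle energy while the actual energy drops to zero.

Two other lines of work bear on the problem. Radzihovsky and Choi~\cite{RC,CR} treated a three-dimensional two-channel model in mean-field theory. They found that a superfluid of counterflowing atoms and $p$-wave molecules can lie between the atomic and the molecular condensates. The atom-molecule and molecule-molecule couplings, which decide whether this state exists, are input parameters of that theory. Moroz and Nishida~\cite{MN}, extending Ref.~\cite{NMS}, derived the renormalization group equations for these couplings in 2D. They used them to find super Efimov trimers at large mass ratio, and did not analyze the four-body flow. For identical fermions, equations of this kind have been applied at finite density, where they signal an instability near resonance~\cite{JZ,YJZ}.

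Our main result is the solution of the problem of Ref.~\cite{UA} to leading order in $1/L$, with no adjustable couplings. The uniform mixture is stable up to the density $n_1$, and the atomic condensate disappears at $n_2$, where
\begin{equation}
n_1=\frac{5+2\sqrt2}{34\,|s|}\approx\frac{0.230}{|s|},\qquad n_2\approx\frac{0.925}{|s|}.
\label{main}
\end{equation}
Below $n_1$ the magnon obeys Eq.~\eqref{branches}, which replaces Eq.~\eqref{old}. It has no roton, and nothing singular happens at $n_c^{(2)}$. Between $n_1$ and $n_2$ the ground state is the spin helix~\eqref{helix}, and every crystal has a higher energy. A magnetoroton does exist, but it is an excitation of the helix [Eq.~\eqref{roton}].

The effective Hamiltonian and the form of the counterflow state are taken from Refs.~\cite{RC,CR,MN}, and the flow equations from Ref.~\cite{MN}. The new elements are the four-body fixed point, the resulting controlled many-body theory with its universal numbers, the minimization without an ansatz, the roton of the helix and the loss exponent. The theory is an asymptotic expansion of the kind established for the one-component 2D Bose gas~\cite{Schick,FH}. We do not claim mathematical error bounds for the many-body Schr\"odinger operator.

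Section~\ref{general} contains the derivation. Section~\ref{impl} deals with losses and with dipolar bilayers. The Appendices rederive the flow equations and compute the excitations of the helix.

\section{General consideration}
\label{general}

\subsection{Universal couplings}

We assume isotropic short-range potentials with $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}$. The low-energy two-body data are the $s$-wave scattering lengths $a_{\uparrow\uparrow}$ and $a_{\uparrow\downarrow}$, and the interspecies $p$-wave scattering matrix~\cite{MN}
\begin{equation}
T_p(\bm k',\bm k;z)=\frac{4\pi\,\bm k\cdot\bm k'}{\pi/s+z\ln[1/(R\sqrt{-z})]}.
\label{T}
\end{equation}
Here $z$ is the energy in the center-of-mass frame. On shell $T_p=-4f_1\cos\varphi$, and $f_1\to-sk^2$ at small $k$, as in Ref.~\cite{UA}. For a resonance of the potential itself, $R$, $a_{\uparrow\uparrow}$ and $a_{\uparrow\downarrow}$ are comparable. We take the limit $nR^2\to0$ keeping $ns$ and the ratios of these lengths fixed.

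The resonance is described by a vector dimer field $\bm\phi$, and the atoms by $\psi=(\psi_\uparrow,\psi_\downarrow)^T$. The Hamiltonian density is
\begin{align}
\mathcal H={}&\tfrac12|\nabla\psi|^2+\tfrac14|\nabla\bm\phi|^2+\varepsilon n_m-\alpha(\bm\phi^\ast\!\cdot\bm J+\mathrm{c.c.})\nonumber\\
&+\tfrac12 v n_a^2+\tfrac14\delta v\,S^2+h\,n_an_m\nonumber\\
&+\tfrac12(w_2+w_0)n_m^2+\tfrac12(w_2-w_0)\ell^2,
\label{H}
\end{align}
with
\begin{equation}
\bm J=\frac{1}{2i}(\psi_\downarrow\nabla\psi_\uparrow-\psi_\uparrow\nabla\psi_\downarrow).
\end{equation}
The densities are $n_a=\psi^\dagger\psi$, $S=\psi^\dagger\sigma_z\psi$ and $n_m=|\bm\phi|^2$. The quantity $\ell=2\,\mathrm{Im}(\phi_x^\ast\phi_y)$ is the difference between the densities of dimers with angular momenta $\pm1$. The conserved total density is $N=\langle n_a+2n_m\rangle=2n$. Equation~\eqref{H} contains all relevant and marginal operators allowed by Galilean invariance, rotations, reflections, conservation of each species and the symmetry $\uparrow\leftrightarrow\downarrow$.

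The couplings depend on the momentum scale $\kappa$ through $L=\ln(1/\kappa R)$, and omitted operators are suppressed by powers of $e^{-L}$. Exchange of a dimer gives the amplitude $\alpha^2\bm k\cdot\bm k'/(z-\varepsilon)$. Comparison with Eq.~\eqref{T} yields
\begin{equation}
G\equiv\frac{\alpha^2}{2}=\frac{2\pi}{L},\qquad\varepsilon=-\frac{G}{2s}.
\label{match}
\end{equation}
The $s$-wave couplings are $v_{\sigma\sigma'}=2\pi/\ln(1/\kappa a_{\sigma\sigma'})$. Their mean and their difference are, to leading order,
\begin{equation}
v=G,\qquad\delta v=\frac{G\lambda}{L},\qquad\lambda\equiv\ln\frac{a_{\uparrow\uparrow}}{a_{\uparrow\downarrow}}.
\label{dv}
\end{equation}
Thus the $s$-wave interaction becomes SU(2) symmetric at low density (cf.\ Ref.~\cite{Kolezhuk}). Since $\bm J$ is an SU(2) singlet, $\delta v$ is the only coupling that breaks this symmetry. We keep it because it determines gaps that would otherwise vanish. Unless stated otherwise the mixture is miscible, $\lambda\ge0$.

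Let $V=v/G$, $A=h/G$, $W_j=w_j/G$ and $t=\ln L$. For equal masses, Eqs.~(11), (17) and (18) of Ref.~\cite{MN} become
\begin{subequations}
\label{flow}
\begin{align}
dA/dt&=3V-\tfrac23+\tfrac43A(1-A),\label{flowA}\\
dW_0/dt&=2A-2-W_0-4W_0^2,\\
dW_2/dt&=2A-1-W_2-4W_2^2,
\end{align}
\end{subequations}
up to terms of order $1/L$. An independent derivation is given in Appendix~\ref{appA}. At $V=1$ the right-hand side of Eq.~\eqref{flowA} has the real roots $A_\pm=\frac12\pm\sqrt2$, and
\begin{equation}
\frac{A-A_+}{A-A_-}\propto L^{-8\sqrt2/3}.
\label{approach}
\end{equation}
Hence $A\to A_+$, unless the three-body problem is itself tuned to a resonance. With $A=A_+$, the other two equations also have real roots, and the larger ones are attractive:
\begin{equation}
W_0=\frac{\sqrt{32\sqrt2-15}-1}{8},\quad W_2=\frac{\sqrt{32\sqrt2+1}-1}{8}.
\end{equation}
The corresponding decay rates in $t$ are $1+8W_0\approx5.50$ and $1+8W_2\approx6.80$. We exclude fine-tuned three- and four-body resonances. A coupling may pass through infinity on its way to the fixed point. This marks a bound state of fixed size, which is deep in the dilute limit and only causes the losses discussed in Sec.~\ref{impl}.

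The combinations needed below are
\begin{subequations}
\label{numbers}
\begin{align}
\bar A&\equiv A-1=\sqrt2-\tfrac12\approx0.9142,\\
B&\equiv\tfrac12(W_2+W_0)\approx0.6438,\\
C&\equiv\tfrac12(W_2-W_0)\approx0.0813.
\end{align}
\end{subequations}
Two inequalities will decide the phase diagram:
\begin{equation}
C>0,\qquad2B-\bar A^2\approx0.452>0.
\label{ineq}
\end{equation}

We now choose $\kappa^2=GN$, which defines $L$ self-consistently. Measure lengths in units of $1/\kappa$, times in units of $1/\kappa^2$ and fields in units of $\sqrt N$. The action becomes $1/G$ times a functional whose coefficients are the pure numbers found above, the small anisotropy $\lambda/L$, and
\begin{equation}
D\equiv\frac{\varepsilon}{GN}=-\frac{1}{4ns}.
\end{equation}
Each loop therefore costs a factor $G$. The large logarithms have been absorbed into the couplings, and the one-loop condensate depletion is infrared finite (Appendix~\ref{appB}). Consequently, the classical theory~\eqref{H} with the couplings~\eqref{numbers} gives the energy and the spectrum with relative corrections of order $1/L$. As usual, the expansion does not resolve the critical regions around the transitions, whose relative widths vanish as $L\to\infty$.

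\subsection{Magnon spectrum}

Consider the uniform mixture, with $\bm\phi=0$ and chemical potential $\mu=GN$. Write
\begin{equation}
\psi=\frac{1}{\sqrt2}\begin{pmatrix}\chi_1-\chi_2\\\chi_1+\chi_2\end{pmatrix},\qquad\chi_2=i\eta,
\label{basis}
\end{equation}
so that $\chi_1\simeq\sqrt N$ carries the phonon and $\eta$ the magnon. To linear order $\bm J=-\frac12\sqrt N\,\nabla\eta$ and $S=2\sqrt N\,\mathrm{Im}\,\eta$. The phonon decouples, and the remaining quadratic Hamiltonian is
\begin{align}
\mathcal H_2={}&\tfrac12|\nabla\eta|^2+\tfrac14|\nabla\bm\phi|^2+\Delta|\bm\phi|^2+\delta v N(\mathrm{Im}\,\eta)^2\nonumber\\
&+\tfrac12\alpha\sqrt N\,(\bm\phi^\ast\!\cdot\nabla\eta+\mathrm{c.c.}),
\end{align}
where
\begin{equation}
\Delta=\varepsilon+hN-2\mu=GN(D+A-2).
\end{equation}
Only the longitudinal dimer couples to the magnon. Eliminating it gives
\begin{equation}
[K(\omega)+\gamma-\omega][K(-\omega)+\gamma+\omega]=\gamma^2,
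\label{pole}
\end{equation}
with $\gamma=n\,\delta v$ and
\begin{equation}
K(\omega)=\frac{p^2}{2}\left[1-\frac{GN}{\Delta+p^2/4-\omega}\right].
\label{K}
\end{equation}
If the frequency dependence of $K$ is ignored, Eq.~\eqref{pole} has the form $\omega^2=K(K+2n\,\delta v)$ used in Ref.~\cite{UA}.

The anisotropy $\gamma\sim GN/L$ matters only at low frequency, where it gives spin sound with velocity $\sqrt{\gamma/m_\ast}$. For $\gamma=0$ the two branches are
\begin{equation}
\begin{split}
\omega_\pm&=\frac{\Delta}{2}+\frac{3p^2}{8}\pm\frac{\sqrt F}{2},\\
F&=(\Delta-p^2/4)^2+2GNp^2.
\end{split}
\label{branches}
\end{equation}
The magnon mass at $p\to0$ is
\begin{equation}
\frac{1}{m_\ast}=1-\frac{GN}{\Delta}=\frac{1-(10-4\sqrt2)\,n|s|}{1-(6-4\sqrt2)\,n|s|}.
\label{mass}
\end{equation}
It diverges at $D=D_1\equiv\frac52-\sqrt2$, that is, at $n=n_1$.

There is no roton below this density. Indeed, $F$ is a positive quadratic polynomial in $p^2\ge0$, so $\sqrt F$ is either convex or concave in $p^2$. The slope $d\omega_-/d(p^2)$ therefore lies between its limiting values, $1/(2m_\ast)$ at $p=0$ and $1/4$ at large $p$. Both are positive for $n<n_1$. At $n=n_1$ one finds $\omega_-\simeq p^4/(8GN)$, which is a Lifshitz point. The threshold is the same for $\gamma>0$: a zero mode of Eq.~\eqref{pole} then first appears when $K(0)=0$, and this happens first at $p\to0$.

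Let us compare with Eq.~\eqref{old}. The ladder self-energy of the magnon is $NT_p(\bm p/2,\bm p/2;z)$ with $z=\omega-p^2/4$, apart from mean-field shifts. Equation~\eqref{old} corresponds to putting $\omega=p^2/2$, so that $z=+p^2/4$ and the resonance can be reached.\footnote{It also counts only one of the partial waves $\pm1$, which changes the correction by a factor of two.} A soft mode, however, has $\omega=0$ and $z=-p^2/4$. Equation~\eqref{T} then gives the instability condition
\begin{equation}
2\pi N=\frac{\pi}{|s|}+\frac{p^2}{4}\ln\frac{2}{pR}.
\label{ladder}
\end{equation}
The right-hand side increases with $p$ for $pR<1$. Thus the ladder approximation already places the instability at $p=0$, whether or not $L$ is large. It gives $n|s|=1/4$, and the three-body physics contained in $\Delta$ moves this value to $0.230$.

The dimer has a decay width $\pi\varepsilon/L$, which Eq.~\eqref{branches} omits. The splitting of the branches at the crossing $p^2=4\Delta$ is $\sqrt{8GN\Delta}$, and it exceeds the width for $D\ll L^2$. The on-shell substitution is legitimate only in the opposite case, where it changes the magnon energy by a fraction much smaller than $1/L$. At the density~\eqref{oldn} one has $D=L/2\pi$, and Eq.~\eqref{branches} gives
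\begin{equation}
\omega_-\simeq\frac{p^2}{2}\left(1-\sqrt{\pi/L}\right)\quad\text{at }p^2=4\Delta.
\end{equation}
The feature found in Ref.~\cite{UA} is therefore an avoided crossing, at which the magnon energy is lowered by a fraction that vanishes in the dilute limit.

\subsection{Ground state}

We minimize the integral of Eq.~\eqref{H} over all fields at fixed particle numbers, in a large area with free boundaries. Introduce
\begin{equation}
\begin{split}
\Pi_j\psi_\uparrow&=\partial_j\psi_\uparrow-i\alpha\phi_j\psi_\downarrow^\ast,\\
\Pi_j\psi_\downarrow&=\partial_j\psi_\downarrow+i\alpha\phi_j\psi_\uparrow^\ast.
\end{split}
\label{Pi}
\end{equation}
A similar device turns the Dzyaloshinskii-Moriya interaction into a gauge field~\cite{SEA}. Expanding the squares gives
\begin{equation*}
\tfrac12|\Pi\psi|^2=\tfrac12|\nabla\psi|^2-\alpha(\bm\phi^\ast\!\cdot\bm J+\mathrm{c.c.})+Gn_an_m.
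\end{equation*}
Hence, identically,
\begin{equation}
\mathcal H=\tfrac12|\Pi\psi|^2+\tfrac14|\nabla\bm\phi|^2+GC\ell^2+\tfrac14\delta v\,S^2+U,
\label{squares}
\end{equation}
where
\begin{equation}
U=G\left(\tfrac12n_a^2+\bar An_an_m+Bn_m^2\right)+\varepsilon n_m.
\label{U}
\end{equation}
By Eq.~\eqref{ineq}, the first four terms in Eq.~\eqref{squares} are nonnegative and $U$ is strictly convex. Jensen's inequality then bounds the mean energy density from below by $U$ evaluated at the mean densities. In terms of the bound fraction $\zeta=2\langle n_m\rangle/N$, this reads
\begin{equation}
\frac{\mathcal E}{GN^2}\ge\frac12-\frac{D_1-D}{2}\,\zeta+\frac{D_1-D_2}{4}\,\zeta^2,
\label{bound}
\end{equation}
with
\begin{equation}
D_1=2-\bar A\approx1.0858,\qquad D_2=\bar A-B\approx0.2704.
\end{equation}

Equality requires constant $n_a$ and $n_m$ and the vanishing of all four squares. The conditions $\nabla\bm\phi=0$ and $\ell=0$ make $\bm\phi$ a constant real vector, up to a phase. We direct it along $\hat{\bm x}$. The condition $\Pi\psi=0$ is then a linear first-order system, whose solution is fixed by its value at one point. One solution is
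\begin{equation}
\begin{gathered}
\psi=\sqrt{\frac{n_a}{2}}\begin{pmatrix}e^{iQx}\\e^{-iQx}\end{pmatrix},\qquad\bm\phi=\sqrt{n_m}\,\hat{\bm x},\\
Q=\alpha\sqrt{n_m}=\sqrt{GN\zeta}.
\end{gathered}
\label{helix}
\end{equation}
The system is SU(2) covariant, and SU(2) acts transitively on spinors of given norm. All other solutions are therefore global spin rotations of this one. The state~\eqref{helix} has $S=0$ and equal populations, so it attains the bound. For $\lambda>0$ it is the only state that does, up to global phases and the direction of the axis. Its components flow in opposite directions, and its polarization rotates in the equatorial plane with period $\pi/Q$.

Minimizing Eq.~\eqref{bound} over $0\le\zeta\le1$ gives the equation of state
\begin{equation}
\mathcal E=\frac{2\pi N^2}{L}\times
\begin{cases}
\dfrac12,&D\ge D_1,\\[2mm]
\dfrac12-\dfrac{(D_1-D)^2}{4(D_1-D_2)},&D_2\le D\le D_1,\\[3mm]
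\dfrac B4+\dfrac D2,&D\le D_2.
\end{cases}
\label{eos}
\end{equation}
The three lines describe the uniform mixture, the helix and the polar dimer condensate. The boundaries $n_j=1/(4D_j|s|)$ are those of Eq.~\eqref{main}. Between them
\begin{equation}
\zeta=\frac{1-n_1/n}{1-n_1/n_2}.
\end{equation}
Both transitions occur on the side $s<0$, where no dimer is bound in vacuum, and the first coincides with the divergence of the mass~\eqref{mass}. As a check, inserting our couplings into the mean-field boundaries of Ref.~\cite{CR} [Eqs.~(1.2) there] reproduces $D_1$ and $D_2$.

Any modulation of $n_a$, $n_m$ or $\bm\phi$ makes the inequality~\eqref{bound} strict. This excludes a $p$-wave crystal, as well as spatial separation of atoms and dimers. Alternating polarization can still occur if $\lambda<0$. A helix whose plane is tilted by an angle $\Theta$ has the mean anisotropy energy $\delta v\,n_a^2\sin^2\Theta/8$. To first order in $\delta v<0$, the state $\psi\propto(\cos Qx,\sin Qx)^T$ is then selected. It consists of stripes of opposite polarization at uniform total density.

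The inequalities~\eqref{ineq} are not automatic. For a Feshbach resonance so narrow that $G\ll v\ll1$, the equations of Appendix~\ref{appA} give instead $h\to3v/4$ and $w_j\to v/4$. The function $U$ is then not convex, since $2\cdot\frac14<(\frac34)^2$, and atoms and dimers separate. The existence of the helix depends on the particular numbers at the fixed point.

\subsection{Magnetoroton}

At $\delta v=0$, tilting the plane of the helix costs no energy. A tilt modulates $S$ with the wave vector $2Q\hat{\bm x}$, so the polarization spectrum has zeros at $\pm2Q\hat{\bm x}$. For $\lambda>0$ these become minima at finite energy. In Appendix~\ref{appB} we show that, at momentum $\pm2Q\hat{\bm x}+\bm q$ with small $\bm q$,
\begin{equation}
\begin{split}
\omega^2=\frac{2GN\zeta}{Z(\zeta)}\biggl[&\,\delta v\,N(1-\zeta)+\frac{2\zeta}{1+\zeta}\,q_x^2\\
&+\frac{1+\zeta+4C\zeta}{2(1+2C\zeta)}\,q_y^2\biggr],
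\end{split}
\label{roton}
\end{equation}
where
\begin{equation}
Z(\zeta)=1+\frac{(1+2B)\zeta+(2\bar A+1/\zeta)(1-\zeta)}{1+2B-\bar A^2(1-\zeta)}.
\label{Z}
\end{equation}
The position and the gap of this magnetoroton are
\begin{equation}
p_r=4\sqrt{\frac{\pi n\zeta}{L}},\qquad\omega_r=\frac{4\pi n}{L}\sqrt{\frac{2\lambda\,\zeta(1-\zeta)}{L\,Z(\zeta)}}.
\label{gap}
\end{equation}
At $\zeta=1/2$, for example, $\omega_r\approx0.44\,GN\sqrt{\lambda/L}$. These formulas hold at fixed $0<\zeta<1$ as $L\to\infty$. Loops that respect SU(2) cannot open a gap, so they change $\omega_r$ only by a relative amount $O(1/L)$. The wavelength of the roton exceeds the interparticle distance by a factor of order $\sqrt L$.

\section{Physical implementation}
\label{impl}

\subsection{The model}

Reference~\cite{UA} proposes dipolar excitons in two layers a distance $l$ apart, with
\begin{equation}
V_{\uparrow\uparrow}=\frac{r_\ast}{r^3},\qquad V_{\uparrow\downarrow}=\frac{r_\ast(r^2-2l^2)}{(r^2+l^2)^{5/2}}.
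\end{equation}
We use the two-body results reported there. The resonance occurs at $g\equiv r_\ast/l=g^{(c)}\approx9.134$. The scattering lengths are $a_{\uparrow\uparrow}\approx3.85\,l$ and $a_{\uparrow\downarrow}\approx3.45\,l$, so that $\lambda\approx0.11$. The fit of the resonance position corresponds to $|s|\approx7\,l^2/(g^{(c)}-g)$, with logarithmic accuracy.

The dipolar tails add terms of order $\kappa r_\ast\sim e^{-L}$ to the amplitudes and do not affect our limit. The interlayer potential also has a deep $s$-wave level. The states of Sec.~\ref{general} are therefore the lowest states of the dilute branch, which is metastable, as it is for most quantum gases.

\subsection{Results and discussion}

The lifetime of this branch follows from the flow equations. An isolated $p$-wave dimer cannot decay to the deep level, because energy and angular momentum are conserved. Atom-dimer and dimer-dimer collisions can produce deep states. They are described by imaginary parts of $h$ and $w_j$ at the microscopic scale, while $G$ and $v$ remain real.

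By Eq.~\eqref{approach}, $\mathrm{Im}A\propto L^{-8\sqrt2/3}$. Near the fixed point,
\begin{equation}
\frac{d\,\mathrm{Im}W_j}{dt}=-(1+8W_j)\,\mathrm{Im}W_j+2\,\mathrm{Im}A.
\end{equation}
Both rates $1+8W_j$ exceed $8\sqrt2/3\approx3.77$, so $\mathrm{Im}W_j$ follows the same power as $\mathrm{Im}A$. Higher loops change the rates by $O(e^{-t})$, which affects only the prefactor. The loss rate per particle, $\Gamma\sim|\mathrm{Im}\,\mathcal E|/N$, thus obeys
\begin{equation}
\frac{\Gamma}{GN}\propto L^{-8\sqrt2/3},
\end{equation}
with a nonuniversal coefficient. The helix becomes long-lived on its own time scale $1/GN$. Its magnetoroton is resolved as well, since $\omega_r/GN\propto L^{-1/2}$. Decay by emission of lattice phonons and radiative recombination are separate processes, which this estimate does not include.

For the bilayer, Eq.~\eqref{main} gives
\begin{equation}
n_1l^2\approx0.03\,(g^{(c)}-g),\qquad n_2l^2\approx0.13\,(g^{(c)}-g).
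\end{equation}
Since $\lambda>0$, the intermediate phase is the counterflow helix~\eqref{helix}. Its signatures are momentum distributions peaked at $+Q$ in one layer and $-Q$ in the other, and a minimum in the interlayer polarization spectrum at $2Q$.

These numbers are estimates. At the detuning $g^{(c)}-g=0.025$ illustrated in Ref.~\cite{UA}, the logarithm formed with the $s$-wave scattering length is only about $1$. There $n_1$ is numerically close to the threshold found in that work, and our expansion is not quantitative. Reaching $L\approx3$ requires $g^{(c)}-g\sim10^{-3}$. The argument based on Eq.~\eqref{ladder}, that the softening starts at zero momentum, does not require large $L$.

\section{Conclusions and outlook}

A dilute symmetric 2D Bose-Bose mixture near a $p$-wave resonance is weakly coupled, and all its leading couplings are universal. The magnon hybridizes with the dimer and keeps a monotonic dispersion until its mass diverges at $n|s|\approx0.230$. The mixture then forms a spin helix, which survives up to $n|s|\approx0.925$ and carries a magnetoroton at twice the condensate momentum. The same fixed point that selects the helix suppresses collisional losses.

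We have not computed the $1/L$ corrections, which require the two-loop flow. Nor have we decided whether fluctuations make either transition weakly first order. Unequal masses or populations need a separate analysis, because the state~\eqref{helix} then no longer applies. It would also be useful to locate the resonance width at which the helix gives way to separation of atoms and dimers.

\appendix

\section{Flow equations}
\label{appA}

We set $\delta v=0$ and take a uniform background $\psi=(\sqrt{n_a},0)^T$ with constant $\bm\phi$. The one-loop correction is the zero-point energy of the fluctuations $\hat a$, $\hat b$ and $\hat{\bm c}$ of the $\uparrow$ atoms, the $\downarrow$ atoms and the dimers. A momentum shell contributes $\int d^2k/[(2\pi)^2k^2]=dL/2\pi$, so we need the terms of order $1/k^2$ in the energy per mode.

(i) The term $-\alpha(\bm\phi\cdot\bm k)\,\hat a^\dagger_{\bm k}\hat b^\dagger_{-\bm k}$ creates two atoms. Their Hartree-Fock shifts are $2vn_a+hn_m$ and $vn_a+hn_m$. If $\bm\phi\propto e^{-i\Omega\tau}$, where $\tau$ is time, the second-order energy is
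\begin{equation*}
-\frac{2G|\bm\phi\cdot\bm k|^2}{k^2+3vn_a+2hn_m-\Omega}.
\end{equation*}
After angular averaging, the $k$-independent part shifts $\varepsilon$, and the next term is
\begin{equation}
Gn_m(3vn_a+2hn_m-\Omega)/k^2.
\end{equation}
The part proportional to $\Omega$ multiplies the dimer norm by $1+G\,dL/2\pi$. Restoring the norm divides $G$, $\varepsilon$ and $h$ by this factor, and $w_j$ by its square.

(ii) The same vertex at fourth order gives $-4G^2|\bm\phi\cdot\bm k|^4/k^6$. With $\hat{\bm k}=\bm k/k$, one has $\langle|\bm\phi\cdot\hat{\bm k}|^4\rangle=(3n_m^2-\ell^2)/8$. In terms of $n_\pm=(n_m\pm\ell)/2$, the contribution is
\begin{equation}
-G^2(n_+^2+n_-^2+4n_+n_-)/k^2.
\end{equation}

(iii) The pair $\hat a^\dagger_{\bm k}\hat{\bm c}^\dagger_{-\bm k}$, of energy $3k^2/4$, is created directly with the amplitude $h\sqrt{n_a}\,\bm\phi$. It is also created from the pair in (i), through the term $-\frac12\alpha\sqrt{n_a}\,\bm k\cdot\hat{\bm c}^\dagger_{-\bm k}\hat b_{-\bm k}$. The total amplitude is $\sqrt{n_a}\,[h\bm\phi-G\hat{\bm k}(\hat{\bm k}\cdot\bm\phi)]$, which contributes
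\begin{equation}
-\frac{4n_an_m}{3k^2}\left(h^2-hG+\tfrac12G^2\right).
\end{equation}

(iv) Pairs of $\uparrow$ atoms contribute $-v^2n_a^2/(2k^2)$. The dimer interaction equals $2w_0n_+n_-+w_2(n_+^2+n_-^2)$, and pairs of dimers contribute
\begin{equation}
-\left[8w_0^2n_+n_-+4w_2^2(n_+^2+n_-^2)\right]/k^2.
\end{equation}

All other terms fall off faster with $k$. Collecting the coefficients, we obtain
\begin{subequations}
\begin{align}
2\pi\,dG/dL&=-G^2,\qquad2\pi\,dv/dL=-v^2,\\
2\pi\,dh/dL&=3Gv+\tfrac13Gh-\tfrac43h^2-\tfrac23G^2,\\
2\pi\,dw_0/dL&=2Gh-2G^2-2Gw_0-4w_0^2,\\
2\pi\,dw_2/dL&=2Gh-G^2-2Gw_2-4w_2^2.
\end{align}
\end{subequations}
These agree with Ref.~\cite{MN}, whose couplings are $g^2=G$, $v_{ij}=-v$, $u_i=-h$, $w=-w_0$ and $w'=-w_2$. Dividing the couplings by $G=2\pi/L$ gives Eqs.~\eqref{flow}.

\section{Excitations of the helix}
\label{appB}

Multiply the spinor~\eqref{basis} by $e^{iQx\sigma_z}$, so that the helix is $\chi_1=\sqrt{n_a}$, $\eta=0$. In this frame the two components of $\Pi_j\psi$ are, up to a phase,
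\begin{equation*}
\partial_j\chi_1+Q\delta_{jx}\eta-\alpha\phi_j\eta^\ast,\qquad\partial_j\eta-Q\delta_{jx}\chi_1+\alpha\phi_j\chi_1^\ast.
\end{equation*}
Put $\chi_1=\sqrt{n_a}+X_1+iY_1$, $\eta=X_2+iY_2$ and $\bm\phi=\sqrt{n_m}\,\hat{\bm x}+\bm X+i\bm Y$. Define $P=\alpha\sqrt{n_a}$, so that $P^2+2Q^2=2GN$. Once the chemical potential term is included, $U$ is stationary in both densities. The quadratic part of Eq.~\eqref{squares} is then the sum of
\begin{align}
\mathcal H_R={}&\tfrac12|\nabla X_1|^2+\tfrac12|\nabla X_2+P\bm X|^2+\tfrac14|\nabla\bm X|^2\nonumber\\
&+2Gn_aX_1^2+4G\bar A\sqrt{n_an_m}\,X_1X_x\nonumber\\
&+4GBn_mX_x^2
\end{align}
and
\begin{align}
\mathcal H_I={}&\tfrac12|\nabla Y_1+2Q\hat{\bm x}Y_2|^2\nonumber\\
&+\tfrac12|\nabla Y_2-2Q\hat{\bm x}Y_1+P\bm Y|^2+\tfrac14|\nabla\bm Y|^2\nonumber\\
&+2CQ^2Y_y^2+\delta v\,n_aY_2^2.
\end{align}
At momentum $\bm k$ these define nonnegative $4\times4$ matrices $\mathcal R$ and $\mathcal I$. The equations of motion are $\dot X=\mathcal IY$ and $\dot Y=-\mathcal RX$. All frequencies are therefore real, and the lowest one is given by
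\begin{equation}
\omega^2=\min_Y\frac{Y^\dagger\mathcal IY}{Y^\dagger\mathcal R^{-1}Y}.
\label{Rayleigh}
\end{equation}

For $\bm k\ne0$, a null vector must have $\bm X=0$ or $\bm Y=0$, respectively. It follows that $\mathcal R$ is singular only at $\bm k=0$. The matrix $\mathcal I$ is singular at $\bm k=0$ and, if $\delta v=0$, at $\bm k=\pm2Q\hat{\bm x}$. At $2Q\hat{\bm x}$ its null vector is $Y^{(0)}=(1,-i,0,0)^T$.

To find the numerator of Eq.~\eqref{Rayleigh} at $\bm k=2Q\hat{\bm x}+\bm q$, take $Y_1=1$ and $Y_2=-i(1+u)$. To second order in small quantities it equals
\begin{align*}
&\tfrac12|q_x-2Qu|^2+\tfrac12|q_x+2Qu+PY_x|^2+Q^2|Y_x|^2\\
&+\tfrac12q_y^2+\tfrac12|q_y+PY_y|^2+(1+2C)Q^2|Y_y|^2+\delta v\,n_a.
\end{align*}
We use
\begin{equation*}
\min_Y\left(\tfrac12|z+PY|^2+M|Y|^2\right)=\frac{M|z|^2}{P^2+2M}
\end{equation*}
and $2Q^2/(P^2+2Q^2)=\zeta$. Minimizing over $Y_x$ and $Y_y$, and then over $u$, gives the square bracket in Eq.~\eqref{roton}.

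The denominator may be evaluated on $Y^{(0)}$ at $\bm q=0$. There $X_y$ decouples. Introduce $X'=iX_2+PX_x/2Q$. Then
\begin{equation*}
Y^{(0)\dagger}X=X'+X_1-\tfrac12\sqrt{n_a/n_m}\,X_x,
\end{equation*}
and $\mathcal R$ splits into the entry $4Gn_m$ for $X'$ and the block
\begin{equation*}
G\begin{pmatrix}2N&2\bar A\sqrt{n_an_m}\\2\bar A\sqrt{n_an_m}&(2+4B)n_m\end{pmatrix}
\end{equation*}
for $(X_1,X_x)$. The determinant of the block is $4G^2n_m[(1+2B)N-\bar A^2n_a]$. Inversion gives
\begin{equation}
Y^{(0)\dagger}\mathcal R^{-1}Y^{(0)}=\frac{Z(\zeta)}{4Gn_m},
\end{equation}
with $Z$ from Eq.~\eqref{Z}. This completes the derivation of Eq.~\eqref{roton}.

Finally, the zero-point fluctuations are
\begin{equation*}
\langle XX^\dagger\rangle=\tfrac14\mathcal R^{-1/2}(\mathcal R^{1/2}\mathcal I\mathcal R^{1/2})^{1/2}\mathcal R^{-1/2}.
\end{equation*}
At bounded $\bm k$ this is at most a constant times $\mathcal R^{-1/2}$. Likewise, $\langle YY^\dagger\rangle$ is at most a constant times $\mathcal I^{-1/2}$. Eliminating $X_1$ and $\bm X$ from $\mathcal H_R$ shows that the lowest eigenvalue of $\mathcal R$ vanishes as $k_x^2+k_y^4$, up to positive coefficients. The lowest eigenvalue of $\mathcal I$ vanishes quadratically at each of its zeros. At $\pm2Q\hat{\bm x}$ this was shown above, and at $\bm k=0$ it follows from the term $\frac14|\nabla\bm Y|^2$, because the null vector there has $Y_x\ne0$.

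Both inverse square roots are integrable in 2D, so the depletion of the helix is of relative order $G$. The same holds in the other two phases, whose gapless modes are linear or, for the magnon at $\lambda=0$, absent from the Bogoliubov vacuum.

\end{document}
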